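# Second-order regularity for kinetic $p$-Laplace equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal $L^2$-regularity is proved for the Cauchy problem for the kinetic $p$-Laplace equation, for every $p\ge2$ and in every dimension. The transport derivative of the solution and the velocity derivatives of its flux are separately bounded by the right-hand side. Hence weak solutions are strong solutions at positive times. The scaling-sharp gain of differentiability in the position variables is obtained as well, together with $L^q$-estimates for $1<q<2$ and a weak type estimate in $L^1$.

## 1. Introduction

This paper is devoted to the Cauchy problem

$$
\begin{cases}u_t+v\cdot\nabla_xu-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f&\text{in }S_T,\\ u(0,\cdot)=\psi&\text{in }\mathbb R^{2n}.\end{cases}\tag{1.1}
$$

Here $p\ge 2$, $n\ge1$, $T>0$, and $S_T=(0,T)\times\mathbb R^n\times\mathbb R^n$, with points $z=(t,x,v)$. The unknown $u$ is real-valued. Without a subscript, $\nabla$ and $\operatorname{div}$ act on the velocity $v$. We set

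$$Y=\partial_t+v\cdot\nabla_x,\qquad A(\xi)=|\xi|^{p-2}\xi .$$

The question we address is whether the transport term and the diffusion term in (1.1) are each as integrable as $f$. In its basic form, the answer reads as follows. If $f\in L^2(S_T)$ and $\psi=0$, then

$$\|Yu\|_{L^2(S_T)}+\|\nabla(|\nabla u|^{p-2}\nabla u)\|_{L^2(S_T)}\le C(n,p)\,\|f\|_{L^2(S_T)}.\tag{1.2}$$

For $p=2$, this is the classical maximal hypoelliptic estimate for the Kolmogorov equation [RS, Bo]. To our knowledge, it was not known for any $p\neq2$, even if $n=1$.

In the absence of the variable $x$, the corresponding estimate in bounded domains is due to Cianchi and Maz'ya [CM2]. The equation is then a gradient flow, and testing it with $u_t$ bounds $u_t$ in $L^2$. This structure is lost in (1.1). Since $\nabla Y-Y\nabla=\nabla_x$, testing with $Yu$ produces the term

$$I=\int_{S_T}|\nabla u|^{p-2}\nabla u\cdot\nabla_xu\,dz .\tag{1.3}$$

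It has no sign, and it involves a full derivative in directions where there is no diffusion. When $p=2$, it is handled by the Fourier transform in $x$ [Bo]. When $p>2$, the rate of smoothing in $x$ depends on the local size of $\nabla u$, and degenerates where $\nabla u$ vanishes. Most of our work goes into estimating $I$.

The linear second-order theory, which originates in [Hö], is now well developed; see [DY, NZ, AN]. For fluxes that are nonlinear in $\nabla u$ and grow linearly, existence and De Giorgi–Nash–Moser estimates are given in [GN], and gradient estimates in [KLN]. The closest contribution on equations with $p$-growth is that of Dietert, Niebel and Zacher [DNZ]. They prove local boundedness of subsolutions and a transfer of regularity to $x$, when $Yu$ is the divergence of a field in a Lebesgue space. Nonlocal diffusions are considered in [Ni2]. These results on $p$-growth concern the energy level, and do not show that $Yu$ is a function.

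## 2. Main results

Let $f\in L^2(S_T)$ and $\psi\in L^2(\mathbb R^{2n})$. A weak solution to (1.1) is a function $u\in C([0,T];L^2(\mathbb R^{2n}))$, with $\nabla u\in L^p(S_T)$ and $u(0)=\psi$, which satisfies the equation in the sense of distributions. It exists and is unique, by Lemma 3.1 below.

**Theorem 2.1 [Maximal $L^2$-regularity].** *Let $n\ge1$, $2\le p<\infty$ and $T>0$. Assume that $f\in L^2(S_T)$ and $\psi=0$, and let $u$ be the weak solution to (1.1). Then $Yu$ and $\nabla(A(\nabla u))$ belong to $L^2(S_T)$. Moreover, for some $C=C(n,p)$,*

$$\|Yu\|_{L^2(S_T)}+\|\nabla (A(\nabla u))\|_{L^2(S_T)}+\|\nabla u\|^{p/2}_{L^\infty((0,T);L^p(\mathbb R^{2n}))}\le C\|f\|_{L^2(S_T)}.\tag{2.1}$$

Regularity in $x$ is measured by the differences $\Delta_yg(t,x,v)=g(t,x+y,v)-g(t,x,v)$, through the seminorms

$$[g]_{\sigma,q}^q=\int_{\mathbb R^n}\|\Delta_yg\|_{L^q(S_T)}^q\frac{dy}{|y|^{n+\sigma q}},\qquad 0<\sigma<1<q<\infty .$$

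The relevant exponents are

$$\alpha=\frac p{2p-1},\qquad \mu=\frac{2(2p-1)}{p+1},\qquad m=\frac{2p-1}3 .$$

**Theorem 2.2 [Regularity in the position variables].** *Under the assumptions of Theorem 2.1, there exists $C=C(n,p)$ such that*

$$[u]_{\alpha,\mu}^\mu+\big[\,|\nabla u|^{m-1}\nabla u\,\big]_{1/3,2}^2\le C\|f\|_{L^2(S_T)}^2 .\tag{2.2}$$

For $p=2$, this is the gain of $2/3$ of a derivative in $L^2$ from [Bo].

**Remark 2.3 [Sharpness].** The equation gives $|f|\le|Yu|+\sqrt n\,|\nabla (A(\nabla u))|$. Hence (2.1) can be reversed, up to a constant.

The exponents $\alpha$ and $\mu$ cannot be changed either. If $k^{p-2}\tau=\ell^p$, then $k\,u(t/\tau,x/(\tau\ell),v/\ell)$ solves the equation with the rescaled right-hand side multiplied by $k/\tau$. A bound $[u]_{\sigma,q}^q\le C\|f\|_{L^2}^2$, with $C$ independent of $T$, therefore requires that $k^{q-2}\tau^{2-\sigma q}\ell^{-\sigma q}=1$ for all such $k,\tau,\ell$. This forces $(\sigma,q)=(\alpha,\mu)$.

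For general initial data, the same regularity is attained instantaneously.

**Theorem 2.4 [Weak solutions are strong].** *Let $n,p,T,f$ be as in Theorem 2.1, let $\psi\in L^2(\mathbb R^{2n})$, and let $u$ be the weak solution to (1.1). For every $t_0\in(0,T)$, inequalities (2.1) and (2.2) hold with the left-hand sides taken over the time interval $(t_0,T)$, and with $\|f\|_{L^2(S_T)}$ replaced by*

$$\|f\|_{L^2(S_T)}+t_0^{-1/2}\|\psi\|_{L^2(\mathbb R^{2n})}.$$

Our last result concerns integrability exponents below $2$.

**Theorem 2.5 [Estimates in $L^q$ and in weak $L^1$].** *Under the assumptions of Theorem 2.1, set $w_u=|Yu|+|\nabla (A(\nabla u))|$. Then*

$$\sup_{\lambda>0}\lambda\,|\{w_u>\lambda\}|\le C(n,p)\|f\|_{L^1(S_T)},$$

*and*

$$\|w_u\|_{L^q(S_T)}\le C(n,p,q)\|f\|_{L^q(S_T)}\qquad\text{for }1<q<2 .$$

**Remark 2.6 [Range of validity].** No relation between $p$ and $n$ is required. We make no claim for $1<p<2$, for $q>2$, for systems, or for merely local solutions.

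## 3. Proofs

Lemma 3.2 reduces (2.1) to a bound for $I$. As in [CM2], it couples an energy estimate with the elliptic estimate of [CM1] on slices. We then split $I$ into dyadic scales in $x$. At each point, the scales below an intrinsic threshold are treated by comparison with a linear Kolmogorov equation (Lemma 3.5). The remaining scales are controlled by the monotonicity of $A$ (Lemmas 3.7 and 3.8). This distinction is in the spirit of intrinsic scaling [Di].

Unless indicated, constants depend only on $n$ and $p$. Sums over $h,\lambda,\tau$ run over $\mathbb D=\{2^k:k\in\mathbb Z\}$, and "avg" denotes an integral mean. We write $g=\sum_\lambda g^\lambda$ for a Littlewood–Paley decomposition in $x$, where $g^\lambda$ has frequencies of size $1/\lambda$. If $g$ belongs to some reflexive Lebesgue space, then (see [Tr])

$$[g]_{\sigma,q}^q\approx\sum_hh^{-\sigma q}\sup_{|y|\le h}\|\Delta_yg\|_q^q\approx\sum_\lambda\lambda^{-\sigma q}\|g^\lambda\|_q^q .\tag{3.1}$$

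We shall also use that $(A(\xi)-A(\xi'))\cdot(\xi-\xi')\ge c|\xi-\xi'|^p$ and that, for $b\ge1$,

$$\big||\xi|^{b-1}\xi-|\xi'|^{b-1}\xi'\big|\approx(|\xi|+|\xi'|)^{b-1}|\xi-\xi'|\ge|\xi-\xi'|^b .\tag{3.2}$$

**Lemma 3.1.** *(i) Let $e\in L^2(S_T)$ satisfy $\nabla e\in L^p$ and $Ye=g+\operatorname{div}G$, with $g\in L^2$ and $G\in L^{p'}$. Then $e\in C([0,T];L^2)$. If $\beta$ is Lipschitz, $\beta(0)=0$ and $\Psi(s)=\int_0^s\beta$, then*

$$\int_{\mathbb R^{2n}}\big(\Psi(e(t))-\Psi(e(0))\big)=\int_{S_t}\big(g\,\beta(e)-G\cdot\nabla\beta(e)\big).\tag{3.3}$$

*(ii) Problem (1.1) has a unique weak solution. Both $u\in C([0,T];L^2)$ and $\nabla u\in L^p$ depend continuously on the data. Two solutions with the same initial datum satisfy*

$$\|u(t)-\bar u(t)\|_q\le\int_0^t\|f(s)-\bar f(s)\|_q\,ds,\qquad2\le q\le\infty .\tag{3.4}$$

**Proof.** (i) Mollify first in $x$, and then in $v$. The first operation commutes with $Y$. The commutator of the second with $Y$ tends to zero in $L^2$, once $\nabla_xe\in L^2$. After the substitution $x\mapsto x+tv$, the mollified function belongs to $W^{1,p'}((0,T);L^2)$, and so satisfies (3.3). Applied to differences, with $\beta(s)=s$, this identity shows that a diagonal sequence of mollifications converges in $C([0,T];L^2)$. We then pass to the limit.

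(ii) Let $\mathcal V=\{e\in L^2(S_T):\nabla e\in L^p\}$. Let $L$ be the operator $Y$ with domain $\{e\in\mathcal V:Ye\in\mathcal V',\ e(0)=0\}$. It is closed and densely defined. By (i), its adjoint is $-Y$ with zero final value, and both $L$ and $L^*$ are nonnegative. Hence $L+\mathcal A$ is surjective for every bounded, monotone, hemicontinuous and coercive operator $\mathcal A:\mathcal V\to\mathcal V'$ [Li, Chapter 3, §1].

For $\psi\in C_0^\infty$, the substitution $u=\exp(t)\tilde u+\psi(x-tv,v)$ puts (1.1) in this form. Identity (3.3) for the difference of two solutions, with $\beta(s)=s$, gives uniqueness and continuous dependence, and hence existence for every $\psi\in L^2$. The choice $\beta(s)=\min\{|s|,k\}^{q-2}s$, with $k\to\infty$, gives (3.4) for $q<\infty$. The case $q=\infty$ follows in the limit. ∎

By (3.4) and the contraction principle, (1.1) remains uniquely solvable if $f$ is replaced by a function $\Phi(z,u)$ which is uniformly Lipschitz in $u$ and satisfies $\Phi(\cdot,0)\in L^2$.

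In Lemmas 3.2–3.8 we assume that

$$\psi=0,\qquad f\not\equiv0\ \text{ is the restriction of a function in }C_0^\infty((0,\infty)\times\mathbb R^{2n}).\tag{3.5}$$

Applying (3.4) with $\bar u=0$, and with the $x$-translates of $u$, shows that $u,\nabla_xu\in L^2\cap L^\infty$. In particular, the integral $I$ converges. Set

$$V=A(\nabla u),\qquad \rho=|\nabla u|,\qquad w=|f|+|Yu|+|\nabla V|,\qquad X=\|w\|_{L^2(S_T)} .$$

**Lemma 3.2.** *One has $X<\infty$ and $X^2\le C(\|f\|_2^2+|I|)$. Moreover, for a.e. $t\in(0,T)$,*

$$\frac1p\|\nabla u(t)\|_p^p\le\|f\|_2^2+\Big|\int_{S_t}V\cdot\nabla_xu\Big| .\tag{3.6}$$

**Proof.** Extend $u$ by zero for $t<0$, and define

$$u_\varepsilon(z)=\int_0^\infty \exp(-s)\,u(t-\varepsilon s,x-\varepsilon sv,v)\,ds .$$

As $\varepsilon\to0$, we have $u_\varepsilon\to u$ in $L^2$, and $\nabla u_\varepsilon\to\nabla u$, $\nabla_xu_\varepsilon\to\nabla_xu$ in $L^p$. The function $e=u-u_\varepsilon=\varepsilon Yu_\varepsilon$ satisfies $Ye=f-Yu_\varepsilon+\operatorname{div}V$. By (3.3) and the monotonicity of $A$,

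$$0\le\int_{S_t}\big((f-Yu_\varepsilon)e-A(\nabla u_\varepsilon)\cdot\nabla e\big).$$

Since $\nabla e=\varepsilon(Y\nabla u_\varepsilon+\nabla_xu_\varepsilon)$, this means that

$$\int_{S_t}|Yu_\varepsilon|^2+\frac1p\|\nabla u_\varepsilon(t)\|_p^p\le\int_{S_t}fYu_\varepsilon-\int_{S_t}A(\nabla u_\varepsilon)\cdot\nabla_xu_\varepsilon .$$

Letting $\varepsilon\to0$ gives (3.6) and $\|Yu\|_2^2\le\|f\|_2^2+2|I|$.

Now let $U\in W^{1,p}_{\rm loc}(\mathbb R^n)$ satisfy $\operatorname{div}A(\nabla U)=g\in L^2_{\rm loc}$. By [CM1, Theorem 2.1], rescaled from the unit ball, $A(\nabla U)\in W^{1,2}_{\rm loc}$ and

$$\|\nabla (A(\nabla U))\|_{L^2(B_R)}\le C\big(\|g\|_{L^2(B_{2R})}+R^{-1-n/2}\|A(\nabla U)\|_{L^1(B_{2R})}\big).$$

For $n=1$ this is trivial. Apply it to $U=u(t,x,\cdot)$, for a.e. $(t,x)$. Since $A(\nabla U)\in L^{p'}(\mathbb R^n)$ and $p'\le2$, the last term vanishes as $R\to\infty$. Integration in $(t,x)$ yields $\|\nabla V\|_2\le C\|Yu-f\|_2$. ∎

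From now on, functions on $S_T$ are extended by zero, and equations are understood in $S=(-\infty,T)\times\mathbb R^{2n}$. Let $\mathcal Mg$ be the sum of $|g|$ and of the Hardy–Littlewood maximal functions of $g$ in $x$, in $v$, and along the integral lines of $Y$. The operator $\mathcal M$ is bounded in $L^q$ for $q>1$.

Set $r=1+1/p$, and let $C_0$ be the norm of $\mathcal M$ in $L^{2/r}$. Using the iteration of Rubio de Francia [Ru] on a Borel representative of $w$, define $W^r=\sum_{k\ge0}(2C_0)^{-k}\mathcal M^k(w^r)$. Then $W>0$, and

$$w\le W,\qquad\|W\|_2\le CX,\qquad\mathcal M(W^b)\le CW^b\quad\text{for }0<b\le r .\tag{3.7}$$

The pointwise inequality for Sobolev functions [Ha] gives, for points outside a null set,

$$|V(t,x,v)-V(t,x,v')|\le C|v-v'|\big(W(t,x,v)+W(t,x,v')\big).\tag{3.8}$$

Write $z\circ(s,y,\eta)=(t+s,x+sv+y,v+\eta)$ and $z_y=z\circ(0,y,0)$. Given $\tau,\ell>0$, set

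$$\langle g\rangle_z=\int_{-3}^3\iint|g(z\circ(\tau s,\tau\ell y,\ell\eta))|\exp(-|y|-|\eta|)\,d\eta\,dy\,ds .$$

Let $\langle g\rangle^0_z$ be the same expression, with $g(z\circ(\tau s,\tau\ell y,0))$ subtracted inside the absolute value. Integrating successively in $\eta,y,s$ shows that $\langle g\rangle_z\le C\mathcal M^3g(z)$, uniformly in $\tau$ and $\ell$. This persists if a polynomial weight in $(y,\eta)$ is inserted, or if $y$ or $\eta$ is set to zero in the argument of $g$. Hence (3.2), (3.7) and (3.8) give, for a.e. $z$ and all $\tau,\ell$,

$$\langle Yu\rangle_z\le CW(z),\qquad\langle\nabla u\rangle_z^0\le C(\ell W(z))^{1/(p-1)} .\tag{3.9}$$

We next decompose functions by means of Kolmogorov kernels whose diffusion coefficient is at our disposal. Related kinetic mollifications are used in [DNZ, Ni1]. Let

$$a(s)=a_0s^\kappa,\qquad a_0>0,\quad \kappa\in\{0,1-2/p\},$$

and let $\mathbf b$ be a symmetric matrix with eigenvalues in $[1,p-1]$. Let $\Gamma(s,\cdot,\cdot)$ be the centered Gaussian density in $(y,\eta)$ with covariance

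$$2\int_0^s\begin{pmatrix}(s-s')^2&s'-s\\ s'-s&1\end{pmatrix}\otimes a(s')\mathbf b\,ds' .$$

It solves $\partial_s\Gamma-\eta\cdot\nabla_y\Gamma=a(s)\operatorname{div}_\eta(\mathbf b\nabla_\eta\Gamma)$. Thus the averages

$$P_sg(z)=\iint\Gamma(s,y,\eta)\,g(z\circ(-s,y,\eta))\,dy\,d\eta$$

satisfy $-\partial_sP_sg=P_s\big(Yg-a(s)\operatorname{div}(\mathbf b\nabla g)\big)$.

Fix a smooth nondecreasing function $\Xi$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. Put $\chi(s)=\Xi(s)-\Xi(s/2)$, and define

$$\Pi_\tau g=\int\Xi'(s)P_{\tau s}g\,ds,\qquad\mathcal K_\tau g=\int\chi\Big(\frac s\tau\Big)P_sg\,ds,\qquad\mathcal K'_\tau G=\int\chi\Big(\frac s\tau\Big)\Big(\frac s\tau\Big)^\kappa P_s\operatorname{div}G\,ds .$$

Assume that $g,Yg\in L^2(S)$, $\nabla g\in L^p(S)$, and $g=0$ for $t<0$. Then $\Pi_\tau g=0$ in $S$ for $\tau\ge2T$, and $\Pi_\tau g\to g$ in $L^2(S)$ as $\tau\to0$. Integrating by parts in $s$, we obtain

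$$g=\sum_\tau g_\tau,\qquad g_\tau:=\Pi_\tau g-\Pi_{2\tau}g=\mathcal K_\tau Yg-a(\tau)\mathcal K'_\tau(\mathbf b\nabla g).\tag{3.10}$$

The length associated with $\tau$ will always be $\ell=\ell_\tau=(\tau a(\tau))^{1/2}$.

**Lemma 3.3.** *Let $Z=Y^i\nabla_x^j\nabla^k$, with $i,j,k\in\{0,1\}$, and set $Z_\tau=\tau^{-i}(\tau\ell)^{-j}\ell^{-k}$. If $z'=z\circ(s,y,0)\in S$, with $|s|\le\tau$ and $|y|\le\tau\ell$, then*

$$|Z\mathcal K_\tau g(z')|\le CZ_\tau\,\tau\langle g\rangle_z,\qquad|Z\mathcal K'_\tau G(z')|\le CZ_\tau\frac\tau\ell\min\{\langle G\rangle_z,\langle G\rangle^0_z\}.\tag{3.11}$$

*If $a(s)\equiv a$ is constant, then*

$$\sum_\tau|\nabla_x^j\nabla^k\mathcal K_\tau g^\lambda|\le C\frac{(a\lambda)^{(2-k)/3}}{a\lambda^j}\mathcal M^4g^\lambda,\qquad\sum_\tau|\mathcal K'_\tau G^\lambda|\le C\frac{(a\lambda)^{1/3}}a\mathcal M^4G^\lambda .\tag{3.12}$$

**Proof.** As integral operators in a variable $\bar z$, both $\mathcal K_\tau$ and $\mathcal K_\tau'$ have kernels depending on

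$$(s,y,\eta)=(t-\bar t,\ \bar x-x+(t-\bar t)v,\ \bar v-v).$$

The operators $Y$, $\nabla_x$, $\nabla$ act on these kernels as $\partial_s$, $-\nabla_y$, $s\nabla_y-\nabla_\eta$. Moreover,

$$\Gamma(s,y,\eta)=(\tau\ell^2)^{-n}\Gamma_1\Big(\frac s\tau,\frac y{\tau\ell},\frac\eta\ell\Big),$$

where $\Gamma_1$ corresponds to $a_0=1$. All derivatives of $\Gamma_1$ have Gaussian decay, uniformly for $1/2\le s\le2$ and uniformly in $\mathbf b$. The kernel of $Z\mathcal K'_\tau$ is a gradient in $\eta$, so any function independent of $\eta$ may be subtracted from $G$. This proves (3.11).

Next, $\nabla_x$ commutes with $\mathcal K_\tau$ and $\mathcal K'_\tau$. The function $\nabla_x^jg^\lambda$ is bounded by $C\lambda^{-j}\mathcal Mg^\lambda$. It is also the $x$-divergence of a field bounded by $C\lambda^{1-j}\mathcal Mg^\lambda$. By (3.11),

$$|\nabla_x^j\nabla^k\mathcal K_\tau g^\lambda|\le C\min\Big\{1,\frac\lambda{\tau\ell}\Big\}\lambda^{-j}\tau\ell^{-k}\mathcal M^4g^\lambda .$$

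Since $\tau=\ell^2/a$, summation gives the first inequality in (3.12). The second is proved like the case $j=0$, $k=1$. ∎

By (3.9)–(3.11), for a.e. $z$ and every $z'$ as in the lemma,

$$|Zu_\tau(z')|\le CZ_\tau\big(\tau W(z)+\ell(\ell W(z))^{1/(p-1)}\big).\tag{3.13}$$

Hence, at a.e. $z$, the series $\sum u_\tau(z)$ and $\sum\nabla u_\tau(z)$ converge locally uniformly in $(a_0,\mathbf b)$, and their terms are continuous in these parameters. For fixed parameters, they converge in $L^1_{\rm loc}$ to $u$ and $\nabla u$. Using a countable dense set of parameters, we find a null set $\mathcal N$ outside which (3.8) and (3.13) hold, $W<\infty$, and

$$u(z)=\sum_\tau u_\tau(z),\qquad\nabla u(z)=\sum_\tau\nabla u_\tau(z)\qquad\text{for all }a_0,\kappa,\mathbf b .$$

The parameters may therefore be chosen depending on the point. By Fubini's theorem, for a.e. $z$ the set $\mathcal N$ is negligible in each of the averages centered at $z$ that are used below.

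**Lemma 3.4.** *Let $z$ and $z'=z\circ(s,y,0)$ belong to $S\setminus\mathcal N$, and set $\omega=W(z)+W(z')$. Then*

$$|\nabla u(z')-\nabla u(z)|\le C\big((\omega^2|s|)^{1/p}+(\omega^3|y|)^{1/(2p-1)}\big).\tag{3.14}$$

*If $s=0$, then also*

$$|u(z')-u(z)|\le C\omega^{2/\mu}|y|^\alpha .\tag{3.15}$$

**Proof.** Choose $a(s)=(\omega^2s)^{1-2/p}$ and $\mathbf b=\mathrm{Id}$. With $R_\tau=(\omega^2\tau)^{1/p}$, we have

$$\frac{\omega\tau}\ell=(\omega\ell)^{1/(p-1)}=R_\tau,\qquad\tau\ell=\omega^{-3}R_\tau^{2p-1}.$$

Thus the right-hand side of (3.13), based at either $z$ or $z'$, is at most $CZ_\tau\omega\tau$.

We may assume that $z\ne z'$. Let $\tau_0$ be the least dyadic number with $|s|\le\tau_0$ and $|y|\le\tau_0\ell_{\tau_0}$. For $\tau<\tau_0$, estimate $\nabla u_\tau$ at the two points separately. For $\tau\ge\tau_0$, join $z$ to $z'$ by a segment in $x$ and an integral line of $Y$. This gives

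$$|\nabla u(z')-\nabla u(z)|\le C\sum_\tau R_\tau\min\{1,\tau_0/\tau\}\le CR_{\tau_0},$$

which is (3.14). If $s=0$, the same argument gives

$$|u(z')-u(z)|\le C\sum_{\tau<\tau_0}\omega\tau+C\sum_{\tau\ge\tau_0}\frac{\omega|y|}{\ell_\tau}\le C\omega\tau_0\le C\omega^{2/\mu}|y|^\alpha .\qquad∎$$

The intrinsic threshold is defined in terms of the ratio

$$\theta_h=h^{1/3}W\rho^{-m},$$

with $\theta_h=\infty$ where $\rho=0$. Set also

$$F_h=\sum_\lambda\min\Big\{\frac\lambda h,\frac h\lambda\Big\}^{1/3}\mathcal M^5f^\lambda,\qquad N_h=F_h+W\theta_h^{1/p}.$$

We have $\sum_h\|F_h\|_2^2\le C\|f\|_2^2$ and $\theta_{2h}=2^{1/3}\theta_h$. Consequently, for every $\varepsilon>0$,

$$\sum_h\int_{\{\theta_h\le\varepsilon\}}N_h^2\le C\big(\|f\|_2^2+\varepsilon^{2/p}X^2\big).\tag{3.16}$$

**Lemma 3.5.** *For a.e. $z$ with $\rho(z)>0$, for all $h\in\mathbb D$, and for $k=0,1$,*

$$\operatorname*{avg}_{|y|<h}|\Delta_y\nabla^ku(z)|\le C\frac{(ah)^{(2-k)/3}}aN_h(z),\qquad\text{where }a=\rho(z)^{p-2}.\tag{3.17}$$

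**Proof.** Write $\rho=\rho(z)$ and $\xi_0=\nabla u(z)$. Choose $a(s)\equiv a$ and $\mathbf b=A'(\xi_0)/a$. By the equation,

$$u_\tau=\mathcal K_\tau f+\mathcal K'_\tau E,\qquad\text{where }E=V-A'(\xi_0)\nabla u .$$

By (3.12), with $j=0$ if $\lambda<h$ and $j=1$ if $\lambda\ge h$, the contribution of $f$ to the left-hand side of (3.17) is at most

$$C\sum_\lambda\min\Big\{1,\frac h\lambda\Big\}\frac{(a\lambda)^{(2-k)/3}}a\mathcal M^5f^\lambda(z)\le C\frac{(ah)^{(2-k)/3}}aF_h(z).$$

To deal with $E$, we first estimate its oscillation in $v$. Let $0<\ell\le L$ and $\Lambda\ge1$. Consider points $z_1=z\circ(s,y,0)$ and $z_2=z\circ(s,y,\eta)$ in $S\setminus\mathcal N$ such that

$$a|s|\le\Lambda L^2,\qquad a|y|\le\Lambda L^3,\qquad|\eta|\le\Lambda\ell .$$

Set $\vartheta=\Lambda L\rho^{1-p}\big(W(z)+W(z_1)+W(z_2)\big)$. We claim that

$$|E(z_2)-E(z_1)|\le C\rho^{p-1}(\ell/L)^{1/(p-1)}\vartheta^r .\tag{3.18}$$

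Let $\xi_i=\nabla u(z_i)$. By (3.8) and (3.2),

$$|A(\xi_2)-A(\xi_1)|\le C\rho^{p-1}\vartheta\ell/L,\qquad|\xi_2-\xi_1|\le C\rho(\vartheta\ell/L)^{1/(p-1)}.$$

These bounds prove (3.18) if $\vartheta$ exceeds a fixed small constant. Otherwise, the second bound and (3.14) give $|\xi_i-\xi_0|\le C\rho\vartheta^{1/p}\le\rho/2$ for $i=1,2$. Hence $|A'-A'(\xi_0)|\le C\rho^{p-2}\vartheta^{1/p}$ on the segment $[\xi_1,\xi_2]$, and

$$|E(z_2)-E(z_1)|\le C\vartheta^{1/p}\rho^{p-2}|\xi_2-\xi_1|\le C\vartheta^{1/p}|A(\xi_2)-A(\xi_1)|.$$

This proves the claim. At times $\ge T$, the left-hand side of (3.18) vanishes by our extension convention.

Now put $L_0=(ah)^{1/3}$ and $\theta=\theta_h(z)=L_0\rho^{1-p}W(z)$. We average (3.18) with the aid of (3.7), taking $\Lambda=3+|y|+|\eta|$ in the normalized variables that define $\langle\cdot\rangle^0$.

If $\ell=\ell_\tau\ge L_0$, the choice $L=\ell$ gives $\langle E\rangle_z^0\le C\rho^{p-1}(\theta\ell/L_0)^r$. Since $h\le\tau\ell$, inequality (3.11) with $j=1$ yields

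$$|\Delta_y\nabla^k\mathcal K'_\tau E(z)|\le Ch\,\ell^{-2-k}\rho^{p-1}(\theta\ell/L_0)^r\qquad\text{for }|y|<h .$$

If $\ell<L_0$, the choice $L=L_0$ gives

$$\langle E\rangle_z^0+\operatorname*{avg}_{|y|<h}\langle E\rangle^0_{z_y}\le C\rho^{p-1}(\ell/L_0)^{1/(p-1)}\theta^r .$$

Applying (3.11) at $z$ and at $z_y$ separately, we get

$$\operatorname*{avg}_{|y|<h}|\Delta_y\nabla^k\mathcal K'_\tau E(z)|\le C\ell^{1-k}\rho\,(\ell/L_0)^{1/(p-1)}\theta^r .$$

Since $r<2$ and $k\le1$, both bounds are summable in $\tau$. Their total is at most

$$CL_0^{1-k}\rho\,\theta^r=Ca^{-1}L_0^{2-k}W(z)\theta^{1/p}.\qquad∎$$

Define

$$U_h=\operatorname*{avg}_{|y|<h}|\Delta_yu|,\qquad D_h=\operatorname*{avg}_{|y|<h}\min\{\rho,|\Delta_y\nabla u|\}.$$

The truncation in $D_h$ is suited to the following consequence of (3.2). If $b\ge1$ and $\rho(z_y)\le\rho(z)$, then

$$|\Delta_y(\rho^{b-1}\nabla u)(z)|\le C\rho(z)^{b-1}\min\{\rho(z),|\Delta_y\nabla u(z)|\}.\tag{3.19}$$

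**Lemma 3.6.** *Let $B=\rho^{m-1}\nabla u$. Then $[B]_{1/3,2}^2+[u]_{\alpha,\mu}^\mu\le CX^2$.*

**Proof.** By (3.17), $\rho^{m-1}D_h\le Ch^{1/3}N_h$. We also have $\rho^{m-1}D_h\le\rho^m=h^{1/3}W/\theta_h$. Use the first bound where $\theta_h\le1$, and the second elsewhere. With (3.16), this gives

$$\sum_hh^{-2/3}\|\rho^{m-1}D_h\|_2^2\le CX^2 .$$

The kernel defining $B^\lambda$ is rapidly decreasing and has integral zero. Therefore

$$|B^\lambda(z)|\le C\sum_{h>\lambda}\frac\lambda h\operatorname*{avg}_{|y|,|y'|<h/2}|B(z_y)-B(z_{y'})|\le C\sum_{h>\lambda}\frac\lambda h\operatorname*{avg}_{|y|<h/2}(\rho^{m-1}D_h)(z_y).$$

In the last step, (3.19) is applied at whichever of the two points has the larger value of $\rho$. Young's inequality for sequences and (3.1) now give $[B]_{1/3,2}\le CX$. By (3.2), $|\Delta_y\nabla u|^{m}\le C|\Delta_yB|$, so that

$$\sum_\lambda\lambda^{-2/3}\|\nabla u^\lambda\|_{2m}^{2m}\le CX^2 .\tag{3.20}$$

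Next, apply (3.10) and (3.12) to $u^\lambda$, with $\mathbf b=\mathrm{Id}$. For every rational $a>0$,

$$|u^\lambda|\le C\big(a^{-1/3}\lambda^{2/3}\mathcal M^4(Yu)^\lambda+a^{1/3}\lambda^{1/3}\mathcal M^4\nabla u^\lambda\big)\quad\text{a.e.}$$

Minimizing in $a$ at each point gives $|u^\lambda|^2\le C\lambda\,\mathcal M^4(Yu)^\lambda\,\mathcal M^4\nabla u^\lambda$. Since $\frac1\mu=\frac14+\frac1{4m}$, Hölder's inequality yields

$$\lambda^{-\alpha\mu}\|u^\lambda\|_\mu^\mu\le C\|(Yu)^\lambda\|_2^{\mu/2}\big(\lambda^{-1/3}\|\nabla u^\lambda\|_{2m}^m\big)^{2-\mu/2}.$$

Sum over $\lambda$, and use Young's inequality and (3.20). ∎

The next estimate gains a factor $\|f\|_2$ in place of $X$. Set

$$\gamma=\frac\mu2-1=\frac{p-2}{p+1},\qquad H_y=|\Delta_yu|^{\gamma/p}|\nabla\Delta_yu| .$$

**Lemma 3.7.** *One has*

$$\sum_hh^{-\alpha\mu/2}\sup_{|y|\le h}\|H_y\|_p^p\le C\|f\|_2\,X .$$

**Proof.** Translations in $x$ preserve the equation. Apply (3.3) to $e=\Delta_yu$, with $\beta(s)=|s|^\gamma s$, which is admissible because $u$ is bounded. Setting $\varphi=\beta(\Delta_yu)$, we get

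$$\|H_y\|_p^p\le C\int\Delta_yf\,\varphi=C\sum_\lambda\int\Delta_yf^\lambda\,\varphi .$$

Let $b_h=h^{-\alpha}\sup_{|y|\le h}\|\Delta_yu\|_\mu$. For $|y|\le h$ and $|y'|\le\lambda$, inequality (3.2) and Hölder's inequality give

$$\|\varphi\|_2\le(h^\alpha b_h)^{\mu/2},\qquad\|\Delta_{y'}\varphi\|_2\le C(h^\alpha b_h)^\gamma\lambda^\alpha b_\lambda .$$

If $\lambda\ge h$, we use that $\|\Delta_yf^\lambda\|_2\le C(h/\lambda)\|f^\lambda\|_2$. If $\lambda<h$, we use that, by Plancherel's theorem,

$$\Big|\int\Delta_yf^\lambda\,\varphi\Big|\le C\|f^\lambda\|_2\sup_{|y'|\le\lambda}\|\Delta_{y'}\varphi\|_2 .$$

Since $b_h^\gamma b_\lambda\le b_h^{\mu/2}+b_\lambda^{\mu/2}$, it follows that

$$h^{-\alpha\mu/2}\|H_y\|_p^p\le C\sum_\lambda\min\Big\{\frac\lambda h,\frac h\lambda\Big\}^\alpha\|f^\lambda\|_2\big(b_h^{\mu/2}+b_\lambda^{\mu/2}\big).$$

By Lemma 3.6, $\sum_hb_h^\mu\le CX^2$. The conclusion follows from the Cauchy–Schwarz inequality. ∎

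Let $\Theta_h=W^{2/\mu}h^\alpha$. Inequality (3.15) implies that $U_h\le C\Theta_h$. We now show that the ratio $U_h/\Theta_h$ is small in the mean, up to an error controlled by $f$.

**Lemma 3.8.** *For every $\sigma\in(0,1)$, there exists $C_\sigma=C(n,p,\sigma)$ such that*

$$\int_SW^2\sup_h\frac{U_h}{\Theta_h}\le C\sigma X^2+C_\sigma\|f\|_2\,X .$$

**Proof.** Fix $h,\omega\in\mathbb D$ and $|y|<h$. Put $\Theta=\omega^{2/\mu}h^\alpha$ and

$$g=\operatorname{sign}(\Delta_yu)\,(|\Delta_yu|-\sigma\Theta)_+ .$$

Then

$$|g-\Delta_yu|\le\sigma\Theta,\qquad|Yg|\le|\Delta_yYu|,\qquad|\nabla g|\le(\sigma\Theta)^{-\gamma/p}H_y .$$

Choose $\tau_1\in\mathbb D$ with $\tau_1\le\sigma\Theta/\omega<2\tau_1$. Take $\mathbf b=\mathrm{Id}$, and a constant $a$ such that $\ell_1=\ell_{\tau_1}$ satisfies $\tau_1\ell_1=\sigma^{-3}h$. Write $\Pi=\Pi_{\tau_1}$. Summing (3.11) over $\tau<\tau_1$ gives, for a.e. $z$,

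$$|g-\Pi g|(z)\le C\tau_1\big(W(z)+W(z_y)\big)+C\ell_1(\sigma\Theta)^{-\gamma/p}\mathcal M^3H_y(z).$$

The operator $\Pi$ is an average against a probability measure, and commutes with $\Delta_y$. Hence

$$|\Delta_yu|\le2\sigma\Theta+|\Delta_y\Pi u|+|g-\Pi g| .$$

The kernel of $\nabla_x\Pi$ has integral zero in the position variable. In computing $\nabla_x\Pi u$ on the segment from $z$ to $z_y$, we may thus replace $u(z\circ(s,y',\eta))$ by its difference with $u(z\circ(s,0,\eta))$. By (3.15) and (3.7),

$$|\Delta_y\Pi u(z)|\le Ch(\tau_1\ell_1)^{\alpha-1}W(z)^{2/\mu}=C\sigma^{3(1-\alpha)}\Theta_h(z)\le C\sigma\Theta_h(z),$$

where we have used that $\alpha\le2/3$.

Combine these bounds on the set $\{\omega\le W<2\omega\}$, and average in $y$. Since $\ell_1\le2\sigma^{-4}h\omega/\Theta$ and $\omega\in\mathbb D$ is arbitrary, we obtain a.e. in $S$ that

$$\frac{U_h}{\Theta_h}\le C\sigma+C_\sigma\,hW\Theta_h^{-2-\gamma/p}\operatorname*{avg}_{|y|<h}\mathcal M^3H_y .$$

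From $\Theta_h^{2p-1}=W^{p+1}h^p$ and $\Theta_h^{1+\gamma}=Wh^{\alpha\mu/2}$ we get

$$\big(hW\Theta_h^{-2-\gamma/p}\big)^p=W^{-2}h^{-\alpha\mu/2}.$$

The inequality $s\le\sigma+\sigma^{1-p}s^p$, valid for $s\ge0$, and Jensen's inequality therefore give

$$W^2\sup_h\frac{U_h}{\Theta_h}\le C\sigma W^2+C_\sigma\sum_hh^{-\alpha\mu/2}\operatorname*{avg}_{|y|<h}(\mathcal M^3H_y)^p .$$

Integrate, and use the boundedness of $\mathcal M$ in $L^p$ and Lemma 3.7. ∎

**Proof of Theorems 2.1 and 2.2.** Assume first that (3.5) holds. Let $\phi$ be an even mollifier in $x$, supported in $\{|y|<1/4\}$, and let $\phi_h=h^{-n}\phi(\cdot/h)$. The integral $\int(\phi_h*V)\cdot\nabla_x(\phi_h*u)$ tends to $I$ as $h\to0$, and to $0$ as $h\to\infty$. Since $\phi$ is even, telescoping gives

$$I=\sum_h\int\big((\phi_h-\phi_{2h})*V\big)\cdot\nabla_x\big((\phi_h+\phi_{2h})*u\big).$$

At a point $z$, the first factor is bounded by $C\operatorname{avg}_{|y|<h/2}|\Delta_yV(z)|$. For each $|y|<h/2$, the second factor is bounded by $Ch^{-1}\min\{U_h(z),U_h(z_y)\}$, because its kernel has integral zero.

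Where $\rho(z_y)\le\rho(z)$, apply (3.19) with $b=p-1$. Elsewhere, do the same after the change of variables $(z,y)\mapsto(z_y,-y)$. It follows that

$$|I|\le C\sum_h\frac1h\int\rho^{p-2}D_hU_h .\tag{3.21}$$

Let $\varepsilon\in(0,1)$. Where $\theta_h\le\varepsilon$, the two cases of (3.17) give

$$h^{-1}\rho^{p-2}D_hU_h\le CN_h^2 .$$

Where $\theta_h>\varepsilon$, we use instead that

$$h^{-1}\rho^{p-2}D_hU_h\le h^{-1}\rho^{p-1}U_h=\theta_h^{-(p-1)/m}\,W^2\frac{U_h}{\Theta_h}.$$

Since $1\le(p-1)/m<3/2$, at each point the sum of $\theta_h^{-(p-1)/m}$ over these values of $h$ is at most $C\varepsilon^{-3/2}$. Thus (3.21), (3.16) and Lemma 3.8 yield

$$|I|\le C\|f\|_2^2+C\big(\varepsilon^{2/p}+\sigma\varepsilon^{-3/2}\big)X^2+C_\sigma\varepsilon^{-3/2}\|f\|_2\,X .$$

By Lemma 3.2, $X$ is finite and $X^2\le C(\|f\|_2^2+|I|)$. Choose first $\varepsilon$ and then $\sigma$ small, depending only on $n$ and $p$, and absorb the terms containing $X$. We conclude that

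$$X^2+|I|\le C\|f\|_2^2 .$$

The constant is independent of $T$, so the bound for $I$ holds on every $S_t$. Together with (3.6), this proves (2.1). Inequality (2.2) follows from Lemma 3.6.

Finally, given a nonzero $f\in L^2(S_T)$, choose $f_k\to f$ in $L^2$ as in (3.5). By Lemma 3.1, the corresponding solutions satisfy $u_k\to u$ in $L^2$ and $\nabla u_k\to\nabla u$ in $L^p$. Hence $A(\nabla u_k)\to A(\nabla u)$ in $L^{p'}$. Inequalities (2.1) and (2.2) pass to the limit, by weak lower semicontinuity and Fatou's lemma. ∎

**Proof of Theorem 2.4.** On each interval $(0,t')$ with $t'<t_0$, let $\bar u$ be the solution with zero initial datum and right-hand side $f+g$, where

$$g=\frac{u-\bar u}{t_0-t}.$$

It exists by the observation following Lemma 3.1. By (3.3), the difference $e=u-\bar u$ satisfies

$$\frac d{dt}\|e\|_2^2\le-\frac{2}{t_0-t}\|e\|_2^2,\qquad\text{whence}\qquad\|e(t)\|_2\le\frac{t_0-t}{t_0}\|\psi\|_2 .$$

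Extend $g$ by zero for $t\ge t_0$. Then $\|g\|_{L^2(S_T)}\le t_0^{-1/2}\|\psi\|_2$. The weak solution in $S_T$ with zero initial datum and right-hand side $f+g$ extends $\bar u$. It agrees with $u$ at time $t_0$ by continuity, and at all later times by uniqueness. It remains to apply Theorems 2.1 and 2.2 to this solution. ∎

The last proof replaces the Calderón–Zygmund decomposition by an obstacle problem. For linear operators, this device goes back to [BS], and is used for weak type estimates in [OSS, Ou].

**Proof of Theorem 2.5.** Fix $\lambda>0$. Write $f=f_1+f_2$, where $f_1=f$ on $\{|f|\le\lambda\}$ and $f_1=0$ elsewhere. Note that $f_2\in L^1$. Set $\beta_\varepsilon(s)=s/\max\{|s|,\varepsilon\}$. Let $u_\varepsilon$ be the solution with zero initial datum and right-hand side $f_1+g_\varepsilon$, where

$$g_\varepsilon=\lambda\beta_\varepsilon(e_\varepsilon),\qquad e_\varepsilon=u-u_\varepsilon .$$

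Apply (3.3) to $e_\varepsilon$ with $\beta=\beta_\delta$, and let $\delta\to0$. This gives $\|g_\varepsilon\|_1\le\|f_2\|_1$. Hence

$$\|g_\varepsilon\|_2^2\le\lambda\|f_2\|_1,\qquad|\{|e_\varepsilon|\ge\varepsilon\}|\le\lambda^{-1}\|f_2\|_1 .$$

The value $g_\varepsilon/\lambda$ belongs to the multivalued sign of $e_\varepsilon-\varepsilon g_\varepsilon/\lambda$. Since the sign is a monotone graph,

$$(g_\varepsilon-g_\delta)(u_\varepsilon-u_\delta)\le(\varepsilon+\delta)|g_\varepsilon-g_\delta| .$$

Thus (3.3), with $\beta(s)=s$, shows that $u_\varepsilon$ converges to some $\bar u$ in $C([0,T];L^2)$, and that $\nabla u_\varepsilon\to\nabla\bar u$ in $L^p$. By Fatou's lemma, Theorem 2.1 and lower semicontinuity,

$$|\{\bar u\ne u\}|\le\lambda^{-1}\|f_2\|_1,\qquad\|w_{\bar u}\|_2^2\le C\big(\|f_1\|_2^2+\lambda\|f_2\|_1\big).$$

Almost everywhere on $\{\bar u=u\}$, one has $Y\bar u=Yu$ and $\nabla\bar u=\nabla u$. Hence the fluxes, and then their $v$-derivatives, also agree a.e. on this set. Therefore $w_{\bar u}=w_u$ a.e. there, and Chebyshev's inequality gives

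$$|\{w_u>\lambda\}|\le\frac C{\lambda^2}\int_{\{|f|\le\lambda\}}f^2+\frac C\lambda\int_{\{|f|>\lambda\}}|f| .$$

The weak type estimate follows at once. Multiplying by $q\lambda^{q-1}$ and integrating over $(0,\infty)$ gives the $L^q$-estimate for $1<q<2$. ∎
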